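\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\F}{\mathbb{F}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\GL}{GL}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{A short proof of Wood's theorem on points of trigonal curves over $\F_q$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
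Wood deduced the limiting distribution of the number of rational points on a trigonal curve of large genus $g$ over $\F_q$ from the Datskovsky--Wright count of cubic extensions. We give a direct proof, for triple covers of any base curve, from the parametrization by binary cubic forms and the Riemann--Roch theorem. The main simplification is a sieve for smoothness with no middle range. The Chinese remainder theorem handles the places of degree up to about $\log_q g$, and adding a random $p$-th power handles all the others at once.
\end{abstract}

\section{Introduction}

A hyperelliptic curve of large genus over a fixed finite field $\F_q$ has $q+1$ rational points on average \cite{KuRu}. Wood \cite{Wood} found that trigonal curves have more, and determined the whole distribution. Her argument rests on the theorem of Datskovsky and Wright \cite{DaWr}, which counts cubic extensions of a global field by means of adelic zeta functions. In this paper we prove her results without assuming any count of fields or any Bertini theorem.

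Let $p$ be the characteristic of $\F_q$. Let $T_g$ be the set of degree $3$ maps $\pi\colon C\to\P^1$, up to isomorphism over $\P^1$, where $C$ is a smooth, projective, geometrically integral curve of genus $g$ over $\F_q$. Put
$$
\bigl(\rho_0(q),\rho_1(q),\rho_2(q),\rho_3(q)\bigr)=\frac{(2q^2,\ 3q^2+6,\ 6q,\ q^2)}{6q^2+6q+6}.
$$
The main result is as follows.

\begin{theorem}[Wood]\label{T:Main}
Suppose $p\geq5$, and let $X_1,\dots,X_{q+1}$ be independent random variables with $\Prob(X_i=j)=\rho_j(q)$ for $0\le j\le3$. Then for every $k$,
$$
\lim_{g\to\infty}\frac{\#\{(C,\pi)\in T_g \mid \#C(\F_q)=k\}}{\#T_g}=\Prob(X_1+\dots+X_{q+1}=k).
$$
\end{theorem}

The variable $X_i$ records the $i$-th rational fiber of $\pi$, and Theorem~\ref{T:Main} follows by summing over the fibers in the next statement.

\begin{theorem}[Wood]\label{T:ByPoint}
Suppose $p\geq5$, and choose $j_z\in\{0,1,2,3\}$ for each $z\in\P^1(\F_q)$. As $g\to\infty$, the proportion of $(C,\pi)\in T_g$ with $\#\pi^{-1}(z)(\F_q)=j_z$ for all $z$ tends to $\prod_z\rho_{j_z}(q)$.
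\end{theorem}

\begin{corollary}
For $p\ge5$, the mean of $\#C(\F_q)$ over $T_g$ tends to $q+2-\frac{1}{q^2+q+1}$.
\end{corollary}

Here is the idea of the proof. A trigonal curve has an equation $F(t,x)=0$ that is cubic in $x$, and typically has degree about $N=g/2$ in $t$. Choose $r$ with $q^r\asymp N$, so that the Chinese remainder theorem controls $F$ at all places of degree at most $r$ simultaneously. Now add a random $h(t)^p$ to $F$. The two partial derivatives do not change, and their resultant in $x$ has degree $O(N)$. So only $O(N/r)$ places of degree greater than $r$ can carry a singularity. Each does so with probability $O(q^{-r})=O(1/N)$, and the total is $O(1/r)\to0$.

The argument works over any smooth, projective, geometrically integral curve $E$ over $\F_q$, and we write it in that generality. Define $T_{E,g}$ like $T_g$, with $E$ in place of $\P^1$.

\begin{theorem}[Wood]\label{T:EByPoint}
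Suppose $p\geq5$ and $E(\F_q)\neq\emptyset$, and choose $j_z\in\{0,1,2,3\}$ for each $z\in E(\F_q)$. Then
$$
\lim_{g\to\infty}\frac{\#\{(C,\pi)\in T_{E,g}\mid \#\pi^{-1}(z)(\F_q)=j_z\text{ for all }z\in E(\F_q)\}}{\#T_{E,g}}=\prod_{z\in E(\F_q)}\rho_{j_z}(q).
$$
Hence the mean of $\#C(\F_q)$ over $T_{E,g}$ tends to $\#E(\F_q)\bigl(1+\frac{q}{q^2+q+1}\bigr)$.
\end{theorem}

The three preceding statements follow from the case $E=\P^1$.

\subsection{Related Work}
Cubic function fields have been counted in several ways since \cite{DaWr}. Bhargava, Shankar and Wang \cite{BSW} use the geometry of numbers over global fields. Zhao \cite{Zhao} and Gunther \cite{Gunther} count curves on ruled surfaces, and Gunther obtains the main term over any base curve when $p\ge5$. (For these two theses we rely on the accounts in \cite{Kural,LVW}; Kural reports a gap in Zhao's error estimate.) Over $\P^1$, Kural \cite{Kural} and Ahlquist \cite{Ahlquist} obtain a secondary term, and Ahlquist allows splitting conditions. Both use the discriminant-reducing sieve of \cite{BST}, which passes from a singular curve to a curve of smaller arithmetic genus. Their results are much more precise than ours, which has no error term.

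The closest argument to ours is that of Erman and Wood \cite{ErWo}. Their semiample Bertini theorem gives the distribution of points on the smooth trigonal curves in a single Hirzebruch surface. Following Poonen \cite{PoBertini}, they treat points of low, medium and high degree separately, and in their generality the medium range is the hardest.

Much of what we use is standard. The device of adding $p$-th powers is taken from \cite{PoBertini}. The local count in Lemma~\ref{L:local} goes back to Davenport and Heilbronn \cite{DH}. The plan of summing over ruled surfaces appears in \cite{Zhao,Gunther,Kural}, and in the Grothendieck ring in \cite{LVW}. Our contribution is the observation that, over a curve, the low and high ranges can be made to meet, so that one short estimate (Lemma~\ref{L:sieve}) replaces the medium and high ranges. The proof is also arranged so that this estimate is needed for only one surface at a time, with no uniformity. We never compare curves on different surfaces or study nonmaximal orders, and we need no separate count of reducible or cyclic covers.

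\section{Proof of Theorem~\ref{T:EByPoint}}

Let $E$ have genus $g_E$ and function field $K$, and fix a point $\infty\in E(\F_q)$. A place $v$ has residue field $\kappa(v)$, of size $|v|=q^{\deg v}$. For a divisor $A$, put $\cL(A)=H^0(E,\cO(A))\subset K$.

A \emph{form} on a rank $2$ vector bundle $V$ on $E$ is a global section $f$ of
$$
W(V)=\Sym^3V\otimes(\det V)^{-1}.
$$
In a local basis $x,y$ of $V$ it reads $f_3x^3+f_2x^2y+f_1xy^2+f_0y^3$. Its zero scheme $C_f$ lies in the ruled surface $\P(V)=\Proj\Sym V$. We say that $f$ is \emph{singular over $v$} if its local equation lies in $\m_P^2$ for some closed point $P\in\P(V)$ above $v$, and \emph{smooth over $v$} otherwise. It is \emph{smooth} if it is smooth over every place. We use the following classical parametrization, which is purely algebraic and holds in every characteristic.

\begin{theorem}[{\cite{Miranda,CE}; see \cite[Proposition 5.1]{PoModuli} and \cite[\S2]{WoodQuartic}}]\label{T:param}
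The assignment $(V,f)\mapsto(\pi\colon C_f\to E)$ is an equivalence from the groupoid of pairs $(V,f)$, where $f$ is a form that is nonzero modulo every place, to the groupoid of finite flat Gorenstein covers of $E$ of degree $3$. Moreover $\pi_*\cO_{C_f}/\cO_E\cong V^\vee$.
\end{theorem}

Smooth curves are Gorenstein, and smooth forms are nonzero modulo every place, as we check in the next proof. Computing $\chi(\cO_{C_f})$ shows that genus $g$ corresponds to $\deg V=n$, where
$$
n=g+2-3g_E.
$$
So $T_{E,g}$ is the disjoint union, over the bundles $V$ of degree $n$, of the sets of $\Aut V$-orbits of smooth forms $f$ with $C_f$ geometrically integral. The stabilizer of such a form is $\Aut(C_f/E)$, which has order at most $3$.

We begin with the count at a single place.

\begin{lemma}\label{L:local}
Smoothness over $v$ depends only on $f$ modulo $v^2$. Put $Q=|v|$. Among all binary cubic forms modulo $v^2$, the proportion that are smooth over $v$ and have exactly $j$ zeros in $\P^1(\kappa(v))$ is $(1-Q^{-2})(1-Q^{-3})\rho_j(Q)$.
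\end{lemma}

\begin{proof}
The first claim holds because a uniformizer $t$ at $v$ lies in $\m_P$. If $f=t\tilde f$, then $f$ is singular at any point of the fiber where $\tilde f$ vanishes, and such a point exists. Otherwise $f\bmod v$ cuts out a divisor of degree $3$ on $\P^1_{\kappa(v)}$, and only a multiple point of this divisor can be singular. A multiple point is unique and rational, so we may move it to $x=0$. Then $t$ divides $f_0$ and $f_1$, and $f(x,1)\in(t,x)^2$ exactly when $t^2\mid f_0$. This happens for a proportion $1/Q$ of the lifts of $f\bmod v$.

The chart lists the divisors of degree $3$, by the degrees and multiplicities of their points. The weight is the product of the two preceding columns, divided by $Q-Q^{-1}$.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c|c|c|c}
type & $j$ & number of divisors & proportion of smooth lifts & weight\\
\hline\hline
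$(3)$ & $0$ & $(Q^3-Q)/3$ & $1$ & $Q^2/3$\\
$(1\,2)$ & $1$ & $(Q^3-Q)/2$ & $1$ & $Q^2/2$\\
$(1^3)$ & $1$ & $Q+1$ & $1-1/Q$ & $1$\\
$(1^2\,1)$ & $2$ & $Q^2+Q$ & $1-1/Q$ & $Q$\\
$(1\,1\,1)$ & $3$ & $(Q^3-Q)/6$ & $1$ & $Q^2/6$
\end{tabular}
\end{center}
The weights for a given $j$ add up to $(Q^2+Q+1)\rho_j(Q)$. Each divisor comes from $Q-1$ of the $Q^4$ forms modulo $v$, and
$$
(Q-1)Q^{-4}(Q-Q^{-1})(Q^2+Q+1)=(1-Q^{-2})(1-Q^{-3}).\qedhere
$$
\end{proof}

Now fix $V$, put $V_N=V(N\infty)$, and let $f$ be a uniformly random form on $V_N$, with $N\to\infty$. Implied constants may depend on $E$ and $V$. We have $W(V_N)=W(V)(N\infty)$ and $\Aut V_N=\Aut V$. Twisting $W(V)$ by any line bundle of large degree kills its $H^1$. Therefore, for large $N$,
\begin{equation}\label{E:CRT}
f\bmod 2Z\text{ is uniformly distributed for every effective divisor $Z$ with }\deg Z\le N/3.
\end{equation}

Choose a dense affine open $U\subset E\setminus\{\infty\}$ on which $V$ has a basis $x,y$ and the tangent bundle has a generator $\partial$. The coefficients $f_i$ then lie in $\cO(U)$. There is an effective divisor $D$ supported outside $U$ with $\cO(-D)^4\subset W(V)\subset\cO(D)^4$, so that
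\begin{equation}\label{E:box}
\cL(N\infty-D)^4\subset H^0(W(V_N))\subset\cL(N\infty+D)^4.
\end{equation}
The derivation $\partial$ preserves $\cO(U)$ and raises pole orders outside $U$ by a bounded amount. Hence the polar divisors of the $f_i$ and the $\partial f_i$ have degree $O(N)$. (For $E=\P^1$, take $U=\A^1$ and $\partial=d/dt$. The $f_i$ are then polynomials in $t$, with degree bounds $N+O(1)$.)

\begin{lemma}\label{L:generic}
If $\Phi$ is a fixed nonzero polynomial over $K$ in eight variables, then the probability that $\Phi(f_0,\dots,f_3,\partial f_0,\dots,\partial f_3)=0$ tends to $0$.
\end{lemma}

\begin{proof}
Take a place $v\in U$ at which the nonzero coefficients of $\Phi$ are units. Since $\partial$ sends a uniformizer at $v$ to a unit, $a\mapsto(a(v),\partial a(v))$ is a bijection $\cO_v/\m_v^2\to\kappa(v)^2$. By \eqref{E:CRT}, for large $N$ the eight arguments reduce to a uniform point of $\kappa(v)^8$. This point is a zero of $\Phi\bmod v$ with probability at most $\deg\Phi/|v|$, and $|v|$ can be taken arbitrarily large.
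\end{proof}

Let $Z_d$ be the sum of all places of degree at most $d$, and let $r=r(N)$ be the largest integer with $\deg Z_r\le N/3$. Then $r\to\infty$. A finite map $E\to\P^1$ shows that $\#E(\F_{q^d})=O(q^d)$, so $N/3<\deg Z_{r+1}=O(q^r)$. That is,
\begin{equation}\label{E:r}
q^{-r}=O(1/N).
\end{equation}
The next lemma is the entire sieve.

\begin{lemma}\label{L:sieve}
The probability that $f$ is singular over some place of degree greater than $r$ tends to $0$.
\end{lemma}

\begin{proof}
For large $N$, all such places lie in $U$. The charts $y=1$ and $x=1$ cover $U\times\P^1$, and by symmetry it is enough to treat the first. Put $F=f(x,1)$ and $F'=dF/dx$, and let $\partial$ act on the coefficients of $F$. If $F\in\m_P^2$, then $F$, $F'$ and $\partial F$ all vanish at $P$. The place below $P$ is then a zero of
$$
R=\Res_x(F',\partial F)\in\cO(U),
$$
the Sylvester resultant for the degrees $2$ and $3$. As a polynomial in the $f_i$ and $\partial f_i$, this resultant is nonzero, since it equals $\pm1$ when $F'=1$ and $\partial F=x^3$. By Lemma~\ref{L:generic}, $R\ne0$ with probability tending to $1$. A nonzero $R$ has polar divisor of degree $O(N)$, and so has only $O(N/r)$ zeros of degree greater than $r$.

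Put $A=\lfloor N/p\rfloor\infty-D$, and choose $h\in\cL(A)$ uniformly and independently of $f$. For $v\in U$ with $\deg v>r$ and any $a\in\kappa(v)$, Riemann--Roch and \eqref{E:r} give
\begin{equation}\label{E:value}
\Prob(h(v)=a)\le\frac{\#\cL(A-v)}{\#\cL(A)}\le\frac{1+q^{\deg A-\deg v+1}}{q^{\deg A+1-g_E}}=O(q^{-N/p}+q^{-r})=O(1/N).
\end{equation}
By \eqref{E:box}, $f+h^py^3$ is again a uniformly random form on $V_N$, so we may bound the probability for this form instead. Replacing $F$ by $F+h^p$ changes none of $F'$, $\partial F$ and $R$.

Fix $f$ with $R\neq0$, and let $v$ be a zero of $R$ of degree greater than $r$. If $F+h^p$ is singular above $v$, then $-h(v)^p$ is a value of $F\bmod v$ at a root of $F'\bmod v$ in $\overline{\kappa(v)}$. There are at most two such values: either $F'\bmod v$ is nonzero and has at most two roots, or, as $p\ge5$, the polynomial $F\bmod v$ is constant. Since taking $p$-th powers is injective, $h(v)$ must be one of at most two elements determined by $f$. By \eqref{E:value} this has probability $O(1/N)$. Summing over the $O(N/r)$ places $v$ gives $O(1/r)$, which tends to $0$.
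\end{proof}

For $\mathbf j=(j_z)_{z\in E(\F_q)}$, let $t_{\mathbf j}(V_N)$ be the number of covers in $T_{E,g}$ that come from the bundle $V_N$ and have $j_z$ rational points above each $z$. Here $n=\deg V+2N$ and $g=n-2+3g_E$. Put
$$
c_E=\prod_v(1-|v|^{-2})(1-|v|^{-3}),
$$
which is positive because $\sum_v|v|^{-2}$ converges.

\begin{proposition}\label{P:onebundle}
For each fixed $V$,
$$
\lim_{N\to\infty}\frac{t_{\mathbf j}(V_N)}{q^{2n+4-4g_E}}=\frac{c_E}{\#\Aut V}\prod_z\rho_{j_z}(q).
$$
\end{proposition}

\begin{proof}
The bundle $W(V_N)$ has rank $4$ and degree $2n$, so for large $N$ there are $q^{2n+4-4g_E}$ forms. By \eqref{E:CRT} with $Z=Z_r$ and Lemma~\ref{L:local}, the proportion that have the prescribed fibers and are smooth over all places of degree at most $r$ is exactly
$$
\prod_{\deg v\le r}(1-|v|^{-2})(1-|v|^{-3})\prod_z\rho_{j_z}(q).
$$
By Lemma~\ref{L:sieve}, the proportion that have the prescribed fibers and are smooth tends to $c_E\prod_z\rho_{j_z}(q)$. For large $N$ we have $H^0(V_N^\vee)=0$. Then $H^0(\cO_{C_f})=\F_q$ for every smooth $f$, so $C_f$ is geometrically integral.

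It remains to pass to orbits of the finite group $\Aut V\subset\GL_2(K)$. The group $\GL_2(K)$ acts faithfully on the generic fiber of $W(V)$: an element acting trivially preserves every line, so it is a scalar $\lambda$, and $\lambda$ acts as $\lambda^3/\lambda^2=\lambda$. So the forms fixed by an element $\gamma\neq1$ of $\Aut V$ satisfy a nontrivial $K$-linear equation that does not depend on $N$. By Lemma~\ref{L:generic}, the proportion of forms lying in orbits of size $\#\Aut V$ tends to $1$.
\end{proof}

To sum over $V$, only a crude bound is needed.

\begin{lemma}\label{L:dominate}
Fix $\epsilon\in\{0,1\}$, and let $V$ range over the isomorphism classes of rank $2$ bundles of degree $\epsilon$. Then $\mu_\epsilon=\sum_V1/\#\Aut V$ is finite, and $t_{\mathbf j}(V_N)\le3q^{2n+4}/\#\Aut V$ for all $V$ and all $N>3g_E$.
\end{lemma}

\begin{proof}
Since $\chi(V(g_E\infty))=\epsilon+2>0$, each $V$ fits into an exact sequence $0\to L\to V\to M\to0$ with line bundles $L,M$ and $\ell=\deg L\ge-g_E$. The group $\Hom(M,L)$ embeds in $\Aut V$, so Riemann--Roch gives
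$$
\mu_\epsilon\le\sum_{L,M}\frac{\#\Ext^1(M,L)}{\#\Hom(M,L)}=(\#\Pic^0E)^2\sum_{\ell\ge-g_E}q^{-(2\ell-\epsilon+1-g_E)}<\infty.
$$
The bundle $W(V_N)$ is filtered, with successive quotients the twists by $N\infty$ of $L^2M^{-1}$, $L$, $M$ and $M^2L^{-1}$. Their degrees form an arithmetic progression with sum $2n$, whose first term is $N+3\ell-\epsilon\ge0$. If the last term is negative, then every form is divisible over $K$ by a linear form spanning $L$, and $t_{\mathbf j}(V_N)=0$. Otherwise all four degrees are nonnegative, so $h^0(W(V_N))\le2n+4$. Each orbit counted by $t_{\mathbf j}(V_N)$ has at least $\#\Aut V/3$ elements, and the bound follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:EByPoint}]
Let $g\to\infty$ with $n=\epsilon+2N$ of fixed parity. Every bundle of degree $n$ is $V_N$ for a unique $V$ of degree $\epsilon$. By Proposition~\ref{P:onebundle}, Lemma~\ref{L:dominate} and dominated convergence, the number of covers in $T_{E,g}$ with fibers $\mathbf j$ is
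\begin{equation}\label{E:count}
\sum_Vt_{\mathbf j}(V_N)\sim c_E\,\mu_\epsilon\,q^{2n+4-4g_E}\prod_z\rho_{j_z}(q).
\end{equation}
Summing over $\mathbf j$ gives $\#T_{E,g}\sim c_E\mu_\epsilon q^{2n+4-4g_E}$. The ratio tends to $\prod_z\rho_{j_z}(q)$ for both values of $\epsilon$. The statement about the mean follows from $\sum_jj\rho_j(q)=1+\frac q{q^2+q+1}$.
\end{proof}

\section{Further Directions}

The hypothesis $p\ge5$ can be removed. It was used only in Lemma~\ref{L:sieve}, at places where $F'=3f_3x^2+2f_2x+f_1$ reduces to zero. Such a place is a common zero of $f_1$ and $f_i$, where $i=3$ if $p=2$ and $i=2$ if $p=3$. By Lemma~\ref{L:generic} we may assume $f_1\ne0$, and then $f_1$ has $O(N/r)$ zeros of degree greater than $r$. Adding a random $h\in\cL(A)$ to $f_i$ and applying \eqref{E:value} shows that $f_i$ vanishes at one of them with probability $O(1/r)$. We discard these forms along with those having $R=0$, and the rest of the proof is unchanged. So Theorem~\ref{T:EByPoint} holds over every finite field.

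The proof also gives the number of covers. For $E=\P^1$ we have $c_E=(1-q^{-1})(1-q^{-2})^2(1-q^{-3})$, and summing over the bundles $\cO(a)\oplus\cO(b)$ gives $\mu_0=\mu_1=1/\bigl((q-1)^2(q^2-1)\bigr)$. Thus \eqref{E:count} yields
$$
\#T_g\sim(q+1)(q^3-1)\,q^{2g},
$$
in agreement with the main term in \cite[Theorem 1.1]{Ahlquist}.

Wood conjectures a formula for the mean size of a fiber for covers of any degree with full symmetric monodromy \cite[\S3]{Wood}. Our argument does not address degrees above $3$, where a typical cover is not presented as a divisor in a ruled surface. In degrees $4$ and $5$ there are parametrizations by sections of vector bundles (see \cite{LVW}), and it would be interesting to know whether a sieve with two ranges gives a comparably short proof there.

\begin{thebibliography}{99}

\bibitem{Ahlquist} V.~Ahlquist, On the counting function of cubic function fields, arXiv:2504.12160.

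\bibitem{BST} M.~Bhargava, A.~Shankar and J.~Tsimerman, On the Davenport--Heilbronn theorems and second order terms, \textit{Invent. Math.} \textbf{193} (2013), 439--499.

\bibitem{BSW} M.~Bhargava, A.~Shankar and X.~Wang, Geometry-of-numbers methods over global fields I: Prehomogeneous vector spaces, arXiv:1512.03035.

\bibitem{CE} G.~Casnati and T.~Ekedahl, Covers of algebraic varieties I. A general structure theorem, covers of degree $3,4$ and Enriques surfaces, \textit{J. Algebraic Geom.} \textbf{5} (1996), 439--460.

\bibitem{DaWr} B.~Datskovsky and D.~J.~Wright, Density of discriminants of cubic extensions, \textit{J. Reine Angew. Math.} \textbf{386} (1988), 116--138.

\bibitem{DH} H.~Davenport and H.~Heilbronn, On the density of discriminants of cubic fields. II, \textit{Proc. Roy. Soc. London Ser. A} \textbf{322} (1971), 405--420.

\bibitem{ErWo} D.~Erman and M.~M.~Wood, Semiample Bertini theorems over finite fields, \textit{Duke Math. J.} \textbf{164} (2015), 1--38.

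\bibitem{Gunther} J.~Gunther, \textit{Counting rational points, integral points, fields, and hypersurfaces}, Ph.D. thesis, City University of New York, 2017.

\bibitem{Kural} M.~Kural, The geometry of secondary terms in arithmetic statistics, arXiv:2504.17909.

\bibitem{KuRu} P.~Kurlberg and Z.~Rudnick, The fluctuations in the number of points on a hyperelliptic curve over a finite field, \textit{J. Number Theory} \textbf{129} (2009), 580--587.

\bibitem{LVW} A.~Landesman, R.~Vakil and M.~M.~Wood, Low degree Hurwitz stacks in the Grothendieck ring, arXiv:2203.01840.

\bibitem{Miranda} R.~Miranda, Triple covers in algebraic geometry, \textit{Amer. J. Math.} \textbf{107} (1985), 1123--1158.

\bibitem{PoBertini} B.~Poonen, Bertini theorems over finite fields, \textit{Ann. of Math. (2)} \textbf{160} (2004), 1099--1127.

\bibitem{PoModuli} B.~Poonen, The moduli space of commutative algebras of finite rank, \textit{J. Eur. Math. Soc.} \textbf{10} (2008), 817--836.

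\bibitem{WoodQuartic} M.~M.~Wood, Parametrizing quartic algebras over an arbitrary base, \textit{Algebra Number Theory} \textbf{5} (2011), 1069--1094.

\bibitem{Wood} M.~M.~Wood, The distribution of the number of points on trigonal curves over $\F_q$, \textit{Int. Math. Res. Not. IMRN} (2012), no.~23, 5444--5456; arXiv:1108.2526.

\bibitem{Zhao} Y.~Zhao, \textit{On sieve methods for varieties over finite fields}, Ph.D. thesis, University of Wisconsin--Madison, 2013.

\end{thebibliography}
\end{document}
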